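\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{thm}[define]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}

\begin{document}

\title{A short proof of the Intersecting Minor-Matching Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In this paper we give a short, self-contained proof of Yolov's
  Intersecting Minor-Matching Theorem:
  the minimal transversals of an $n$-vertex hypergraph of rank $r$
  have at most $n^{\mu f(r)}$ traces on a set $S$,
  where $\mu$ is the largest size of a matching minor whose edges all meet $S$.
  One pass over the vertices records hints
  from which a greedy rule recovers the trace,
  and one round of coin tosses turns a constant fraction of the hints
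  into a matching minor.
  For bounded $\mu$ and $r$, the same rule lists in polynomial time
  a family containing every trace.
  The original statement also claims that the exact family of traces
  can be computed in polynomial time.
  We show that this claim is equivalent to $\mathrm{P} = \mathrm{NP}$.
\end{abstract}

\section{Introduction}

Classical results of Farber~\cite{Far89}, Balas and Yu~\cite{BY89}
and Alekseev~\cite{Ale07} show that a graph with no large induced matching
has only polynomially many maximal independent sets.
Yolov extended this to hypergraphs of bounded rank,
with matching minors in the role of induced matchings~\cite{Yol16},
and then proved a local version,
the \emph{Intersecting Minor-Matching Theorem}~\cite{Yol18}.
It says that the maximal independent sets meet a set $S$
in polynomially many ways,
unless some large matching minor has all its edges touching $S$.
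Applied to the bags of a tree decomposition,
it is the foundation of minor-matching hypertree width.

Later work has concentrated on graphs,
where the parameter is now called induced matching treewidth.
More problems have been shown to be tractable~\cite{LMM24,BFK26},
and the approximation algorithm of~\cite{Yol18},
which we do not discuss here, has been improved~\cite{DFG24}.
For hypergraphs we know of no proof of the theorem besides the original one.

That proof uses the calculus of blockers, joins and minors
to establish a dichotomy for minimal transversals.
An induction through a sequence of derived clutters
then bounds the number of traces by the number of \emph{quasimatchings}.
These have to be converted into the \emph{semi-matchings} of~\cite{Yol16},
and a theorem from that paper,
proved by Tur\'an's bound followed by a random choice,
finally extracts a matching minor.

Three questions are natural for a new proof.
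The first is \emph{what makes it simpler}.
We never leave the given hypergraph.
Starting from a maximal independent set,
we remove its vertices one at a time.
When a removal of $t$ would allow an earlier vertex $z \in S$ to be added,
we keep both vertices
and from then on ignore all edges that contain both.
This replaces the derived clutters and their calculus,
and it yields a semi-matching directly.
Numbering the vertices of $S$ first
makes traces no harder to handle than whole sets.
A single random set of vertices then exposes the minor.
The proof consists of two lemmas and relies on no outside result.

The second question is \emph{what is borrowed}.
Semi-matchings, the plan of counting them,
and the idea of thinning them at random are due to Yolov~\cite{Yol16}.
Our pairs $\{z, t\}$ correspond to the pairs on which his induction branches,
and that induction generalises Alekseev's theorem.
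Describing an independent set by a short record and a fixed decoding rule
is familiar from the work of Kleitman and Winston~\cite{KW82}.

The last question is \emph{whether anything is lost}.
The bound on the number of traces is proved in full.
The algorithmic clause, however, needs a correction.
In~\cite{Yol18} it asserts that the family of traces itself
can be computed in polynomial time,
and we show that this is false unless $\mathrm{P} = \mathrm{NP}$,
already for graphs.
We prove instead that a polynomially-sized family
\emph{containing} all traces can be computed.
This is the form quoted for graphs in~\cite{LMM24},
and it is all that the dynamic programming requires.

We state the theorem in \S~2 and prove it in \S~3.
In \S~4 we settle the complexity of computing the traces exactly,
and \S~5 lists the questions that remain.

\section{Minor matchings and preliminaries}

\subsection{Notation}
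We write $[t]$ for $\{1, \ldots, t\}$ and $X + v$ for $X \cup \{v\}$.
Throughout, $H = (V, E)$ is a hypergraph with $n \ge 1$ vertices,
$S$ is a subset of $V$,
and $r$ is the \emph{rank} of $H$, the largest size of an edge.
A set of vertices is \emph{independent} if it includes no edge.
We assume that edges are non-empty,
since otherwise there are no independent sets to count.

Let $i(H)$ be the family of maximal independent sets.
Their complements are the minimal transversals,
which form the \emph{blocker} $b(H)$.
The \emph{trace} of a family $\mathcal{F}$ on $S$ is
$tr_S(\mathcal{F}) = \{F \cap S : F \in \mathcal{F}\}$.
Complementation within $S$ is a bijection between
$tr_S(i(H))$ and $tr_S(b(H))$.

\subsection{The intersecting minor-matching number}

\begin{define}[Minor]
  Suppose $D$ and $C$ are disjoint subsets of $V$.
  The \emph{minor} of $H$ obtained by deleting $D$ and contracting $C$
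  has vertex set $V \setminus (D \cup C)$,
  and its edges are the inclusion-wise minimal members of
  $\{e \setminus C : e \in E,\ e \cap D = \emptyset\}$.
\end{define}

Non-minimal edges of $H$ do not affect its minors,
so these are the minors of the clutter $cl(H)$ used in~\cite{Yol18}.

\begin{define}
  A minor is a \emph{matching} if its edges are pairwise disjoint sets of size two.
  We write $\mu_H(S)$ for the largest number of edges in a matching minor of $H$
  all of whose edges meet $S$.
\end{define}

\begin{thm}[\textbf{Intersecting Minor-Matching Theorem}]
  \label{thm:main}
  Let $f(r) = r4^{r-1}$.
  Every $n$-vertex hypergraph $H$ of rank $r$ and every $S \subseteq V(H)$ satisfy
  \[
  |tr_S(b(H))| \le n^{\mu_H(S) f(r)}.
  \]
  Moreover, for fixed $r$ and $k$, if $\mu_H(S) \le k$, then
  a family of at most $n^{k f(r)}$ subsets of $S$ that includes $tr_S(b(H))$
  can be computed in polynomial time.
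\end{thm}

\section{Proof of the Intersecting Minor-Matching Theorem}

Number the vertices $1, \ldots, n$ so that those of $S$ come first.
The following is the notion of semi-matching from~\cite{Yol16},
with the pairs required to meet $S$.

\begin{define}[Semi-matching]
  \label{def:semi}
  A \emph{marked edge} $(h, p)$ consists of an edge $h \in E$
  and a two-element set $p \subseteq h$ that meets $S$, called its \emph{pair}.
  For a set $M$ of marked edges, let $V(M)$ be the union of their edges,
  and call an edge of $H$ \emph{$M$-live} if it includes no pair of $M$.
  We say that $M$ is a \emph{semi-matching} if
  \begin{enumerate}
  \item distinct members have disjoint pairs,
  \item the edge of one member never includes the pair of another, and
  \item $V(M)$ includes no $M$-live edge.
  \end{enumerate}
\end{define}

\begin{lemma}
  \label{lem:encode}
  There is a polynomial-time rule that, given $H$ and $S$,
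  maps each set of marked edges to a subset of $S$,
  such that every member of $tr_S(i(H))$ is the image of a semi-matching.
\end{lemma}
\begin{proof}
  Fix $I \in i(H)$.
  We build semi-matchings
  $\emptyset = M_n \subseteq M_{n-1} \subseteq \ldots \subseteq M_0$
  such that the sets $W_t = (I \cap [t]) \cup V(M_t)$ satisfy:
  \begin{enumerate}
  \item[(a)] $W_t$ includes no $M_t$-live edge;
  \item[(b)] $W_t + v$ includes an $M_t$-live edge
    for every $v \in (S \cap [t]) \setminus W_t$.
  \end{enumerate}
  Both hold for $t = n$, since $W_n = I$ is a maximal independent set.

  Suppose $M_t$ has been built, where $t \ge 1$, and let ``live'' mean $M_t$-live.
  Put $W' = (I \cap [t-1]) \cup V(M_t)$, so that $W' \subseteq W_t \subseteq W' + t$.
  The choice $M_{t-1} = M_t$ gives $W_{t-1} = W'$ and preserves (a).
  If it also preserves (b), we make this choice.

  Otherwise there is $z \in S \setminus W'$ with $z < t$
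  such that $W' + z$ includes no live edge.
  Then $z \notin W_t$, so by (b) there is a live edge $h \subseteq W_t + z$.
  \emph{Every} live edge in $W_t + z$ contains $z$, by (a),
  and contains $t$, because it does not lie in $W' + z$.
  In particular $t \in W_t \setminus W'$.
  Let $M_{t-1}$ be $M_t$ together with $(h, \{z, t\})$,
  so that $W_{t-1} = W' \cup h = W_t + z$.
  The new pair lies in every live edge of $W_t + z$, which gives (a).
  It lies in no edge of $W_t + v$ with $v \neq z$, which gives (b).
  Finally, $M_{t-1}$ is a semi-matching:
  conditions 1 and 2 hold because the new pair avoids $V(M_t) \subseteq W'$
  and $h$ is live, and condition 3 follows from (a).

  It remains to recover $I \cap S$ from $M = M_0$.
  Note that $M_t$ consists of the members of $M$
  whose pair has its larger vertex above $t$.
  Let $Z$ be the set of smaller vertices of the pairs of $M$.
  By construction $Z \cap I = \emptyset$ and $W_t \subseteq I \cup Z$ for all $t$.
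  For $t \in S$ we claim that
  \[
  t \in I \iff t \notin Z \text{ and }
  (I \cap [t-1]) \cup V(M_t) \cup \{t\} \text{ includes no $M_t$-live edge.}
  \]
  Indeed, if $t \in I$, the set on the right is $W_t$ and (a) applies.
  If $t \notin I \cup Z$, it is $W_t + t$ with $t \notin W_t$, and (b) applies.
  Deciding $t = 1, \ldots, |S|$ in turn by this test is the required rule.
\end{proof}

\begin{lemma}
  \label{lem:thin}
  A semi-matching has at most $4^{r-1} \mu_H(S)$ members.
\end{lemma}
\begin{proof}
  Let $(h_1, p_1), \ldots, (h_\ell, p_\ell)$ be the members.
  Form $R \subseteq V$ by taking each vertex independently with probability $1/2$.
  Call $i$ \emph{good} if $R$ includes $h_i$,
  but includes no pair $p_j$ with $j \neq i$ that meets $h_i$.
  By conditions 1 and 2, at most $r - 2$ such pairs meet $h_i$,
  and each has a vertex outside $h_i$.
  Hence $i$ is good with probability at least $2^{-r} 2^{-(r-2)} = 4^{1-r}$,
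  and we may fix $R$ with at least $4^{1-r} \ell$ good indices.

  Let $U \subseteq R$ be the union of the good edges $h_i$,
  and let $P$ be the union of the good pairs $p_i$.
  A pair $p_j \subseteq U$ lies in $R$,
  so it meets no good edge $h_i$ with $i \neq j$.
  This has two consequences.
  First, $h_i \cap P = p_i$ for every good $i$.
  Second, every pair in $U$ is good,
  so by condition 3 every edge $e \subseteq U$ of $H$ includes a good pair.
  Therefore, deleting $V \setminus U$ and contracting $U \setminus P$
  gives a minor whose edges are exactly the good pairs.
  They are disjoint and meet $S$, so $\mu_H(S) \ge 4^{1-r} \ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $r \le 1$, there are no marked edges,
  and Lemma~\ref{lem:encode} gives a single trace.
  Suppose $r \ge 2$ and $k \ge \mu_H(S)$, and let $\ell = 4^{r-1} k$.
  A marked edge is specified by a non-constant sequence of $r$ vertices:
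  list its pair and then the rest of the edge, repeating a vertex if necessary.
  So there are fewer than $n^r$ marked edges,
  and at most $n^{r\ell} = n^{k f(r)}$ sets of at most $\ell$ marked edges.
  Apply the rule of Lemma~\ref{lem:encode} to each of these sets,
  and take the complement of the result in $S$.
  By the two lemmas, the resulting family includes $tr_S(b(H))$.
  This is the algorithm, and $k = \mu_H(S)$ gives the inequality.
\end{proof}

\begin{remark}
  The theorem in~\cite{Yol18} leaves $f$ unspecified,
  but its proof gives the exponent $\mu_H(S)\, r(2r-3)2^{r-2} + r$.
  For $r \ge 2$, the thinning argument of~\cite{Yol16},
  with a greedy choice in place of Tur\'an's bound,
  improves our $f(r)$ to the smaller value $r(r-1)2^{r-2}$.
  Put a random vertex of each pair in a set $X$.
  For some $X$, at least $2^{2-r}\ell$ of the $\ell$ members
  satisfy $h_i \cap X \subseteq p_i$.
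  Among these, repeatedly select the one created last in Lemma~\ref{lem:encode},
  and discard the at most $r - 2$ others whose pairs meet its edge.
  No edge meets a pair created after it,
  so a selected edge meets no other selected pair.
  Also, each unselected pair has a vertex in $X$, which no selected edge contains.
  As in Lemma~\ref{lem:thin}, the selected pairs form a matching minor,
  and there are at least $2^{2-r}\ell/(r-1)$ of them.
\end{remark}

\section{Computing the trace exactly}

The family computed in \S~3 may contain sets that are not traces.
We now show that removing them is hard.
Deciding whether a set extends to a minimal transversal
is known to be NP-complete~\cite{BGH98}.
All we add is that the set can be made a clique in a graph.

\begin{thm}
  \label{thm:hard}
  A polynomial-time algorithm computing $tr_S(b(H))$
  exists for every fixed bound on $r$ and $\mu_H(S)$
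  if and only if $\mathrm{P} = \mathrm{NP}$.
  The problem is NP-hard already for graphs with $\mu_H(S) \le 1$.
\end{thm}
\begin{proof}
  Membership in $tr_S(b(H))$ is in NP.
  So if $\mathrm{P} = \mathrm{NP}$,
  we can filter the family given by Theorem~\ref{thm:main}.

  Conversely, given a CNF formula,
  let $G$ have vertices $x$ and $\bar{x}$ for each variable $x$,
  and a vertex for each clause.
  Join $x$ to $\bar{x}$, each clause to its literals,
  and every two clauses to each other.
  Let $S$ be the set of clauses.
  If $u, v \in S$ lay in different edges of a matching minor,
  neither would be deleted or contracted,
  so the edge $uv$ of $G$ would include an edge of that matching.
  This is impossible, and hence $\mu_G(S) \le 1$.

  We have $S \in tr_S(b(G))$ exactly when some maximal independent set avoids $S$.
  Such a set contains one literal of each variable and a neighbour of each clause,
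  so it is a satisfying assignment.
  In turn, the true literals of a satisfying assignment
  form a maximal independent set avoiding $S$.
\end{proof}

The extra sets do no harm in applications.
Consider \textbf{Maximum Weighted Independent Set} with non-negative weights,
on a tree decomposition whose bags $B$ have bounded $\mu_H(B)$.
For each bag, compute a family including $tr_B(i(H))$,
and discard its members that are not independent.
The usual dynamic programming (see~\cite[\S~2.1]{BFK26})
finds a heaviest set whose intersection with every bag is listed.
This set is independent, since every edge lies in a bag,
and it is optimal, since every maximal independent set is a candidate.

\section{Open problems and further work}

Yolov~\cite{Yol18} conjectured that $|tr_S(b(H))| \le |E|^{g(\mu_H(S))}$
for some function $g$, with no restriction on the rank.
Our proof does not decide this.
Lemma~\ref{lem:encode} holds for every rank,
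and the exponential dependence on $r$ comes from Lemma~\ref{lem:thin} alone.
A more modest question is whether Theorem~\ref{thm:main}
holds with a polynomial $f$.

\begin{thebibliography}{LMM$^+$24}

\bibitem[Ale07]{Ale07}
V.~E. Alekseev.
An upper bound for the number of maximal independent sets in a graph.
\emph{Discrete Math. Appl.}, 17:355--359, 2007.

\bibitem[BFK26]{BFK26}
H.~L. Bodlaender, F.~V. Fomin, and T.~Korhonen.
Finding sparse induced subgraphs on graphs of bounded induced matching treewidth.
In \emph{SODA}, 2026. arXiv:2507.07975.

\bibitem[BGH98]{BGH98}
E.~Boros, V.~Gurvich, and P.~L. Hammer.
Dual subimplicants of positive Boolean functions.
\emph{Optim. Methods Softw.}, 10:147--156, 1998.

\bibitem[BY89]{BY89}
E.~Balas and C.~S. Yu.
On graphs with polynomially solvable maximum-weight clique problem.
\emph{Networks}, 19:247--253, 1989.

\bibitem[DFG$^+$24]{DFG24}
C.~Dallard, F.~V. Fomin, P.~A. Golovach, T.~Korhonen, and M.~Milani\v{c}.
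Computing tree decompositions with small independence number.
In \emph{ICALP}, 2024.

\bibitem[Far89]{Far89}
M.~Farber.
On diameters and radii of bridged graphs.
\emph{Discrete Math.}, 73:249--260, 1989.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem[LMM$^+$24]{LMM24}
P.~T. Lima, M.~Milani\v{c}, P.~Mur\v{s}i\v{c}, K.~Okrasa,
P.~Rz\c{a}\.{z}ewski, and K.~\v{S}torgel.
Tree decompositions meet induced matchings: beyond Max Weight Independent Set.
In \emph{ESA}, 2024. arXiv:2402.15834.

\bibitem[Yol16]{Yol16}
N.~Yolov.
Blocker size via matching minors.
arXiv:1606.06263, 2016.

\bibitem[Yol18]{Yol18}
N.~Yolov.
Minor-matching hypertree width.
In \emph{SODA}, 2018. arXiv:1704.02939.

\end{thebibliography}

\end{document}
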